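\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\renewcommand{\S}{\mathcal S}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}[Th]{Proposition}
\newtheorem{lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[Th]{Definition}
\newtheorem{oss}[Th]{Remark}

\begin{document}

\title[Convergence for first order mean field games]{Convergence of the value function for first order mean field games with local coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean field games, long time behavior, weak KAM theory, Aubry set}

\begin{abstract}
We consider, on the torus, the mean field game system with horizon $T$
$$-\partial_t u^T+H(x,Du^T)=f(x,m^T),\qquad \partial_t m^T-\operatorname{div}\big(m^TD_pH(x,Du^T)\big)=0 .$$
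It is known that $u^T/T$ is governed by an ergodic constant $\lambda$. Under a disconnectedness condition on an Aubry set, we expand $u^T(0,\cdot)$ up to $o(1)$, allowing the density to vanish. We deduce that $u^T(0,\cdot)-\lambda T$ converges uniformly in several situations, in particular whenever the ergodic density is positive almost everywhere. For $H=|p|^r/r-V$ and $f=m^\theta$ with $r>\max\{1,d\theta\}$, convergence holds for all smooth $V$ and all data if and only if $\theta\leqslant1$.
\end{abstract}

\maketitle

\section*{Introduction}

Mean field games \cite{LL} describe the equilibria of a large population of small agents. When the agents are deterministic and pay for the density at their own position, one obtains the system
\begin{equation}\label{MFG}\tag{MFG}
\left\{\begin{aligned}
&-\partial_t u+H(x,Du)=f(x,m),\\
&\partial_t m-\operatorname{div}\big(mD_pH(x,Du)\big)=0,\\
&m(0)=m_0,\qquad u(T)=g .
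\end{aligned}\right.
\end{equation}
Its solution $u^T(0,x)$ is the cost of the game for an agent who starts at $x$. One expects this cost to grow like $\lambda T$, and a basic question is whether $u^T(0,\cdot)-\lambda T$ has a limit. For a single Hamilton--Jacobi equation with a strictly convex Hamiltonian the answer is positive, by Fathi's theorem \cite{Fa} and its extensions \cite{BS,DS}. It is also positive for monotone games with a nondegenerate diffusion: time averages were treated in \cite{CLLP} and the full limit in \cite{CP,CiP}. See also \cite{CM} for the value of the associated control problem.

Much less is known without diffusion. For \eqref{MFG}, Cardaliaguet and Graber \cite{CG} proved that $u^T(sT,\cdot)/T$ converges to $(1-s)\lambda$. Results for nonlocal couplings can be found in \cite{C13,CCMW,BK}. Mimikos-Stamatopoulos and Mu\~noz \cite{MM} obtained the full limit in dimension one, for Hamiltonians independent of $x$ and positive densities. In general the density vanishes on part of the torus, and the stationary system has many solutions that do not differ by constants. The resulting selection problem has been studied for discounted stationary games in \cite{GMT,Te}.

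Our aim is to determine $u^T(0,\cdot)$ up to $o(1)$, in any dimension and in the presence of vacuum. The delicate point is the additive constant. If the stationary density has several components, the population needs a time of order $T$ to settle among them. During that time its cost differs from the stationary cost by $O(1/T)$, which contributes a term of order one. We show that this term is a difference quotient of the ergodic constant with respect to a potential. Convergence thus becomes a differentiability property of the stationary game. This property often holds, but it can fail for smooth potentials.

The proof rests on a comparison principle for equilibria of equal mass (Proposition \ref{comp}). It is a weak counterpart of Lions' observation that \eqref{MFG} is an elliptic equation in space--time, see \cite{Mu}. We apply it to explicit equilibria, which are built from a subsolution that is strict off the Aubry set. Such subsolutions come from \cite{FS}. As in \cite{Z}, they compensate for a monotonicity that degenerates away from that set.

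\subsection*{Organization of the paper}
Section \ref{setting} contains the hypotheses and the statements. Section \ref{general} gathers general facts on equilibria, including the comparison principle. Section \ref{stationary} develops the weak KAM theory that we need for the stationary game. Section \ref{layers} describes $u^T$ near $t=0$ and $t=T$. The expansion and the convergence theorem are proved in Section \ref{proof}. Section \ref{power} treats power couplings and ends with the counterexample.

\section{Setting and main results}\label{setting}

We work on $\T^d=\R^d/\mathbb Z^d$. Integrals without a domain are over $\T^d$, and $q'$, $r'$ are the conjugate exponents of $q,r>1$. We always assume the following.
\begin{itemize}
\item[(H1)] $H:\T^d\times\R^d\to\R$ and $D_pH$ are continuous, $H$ is strictly convex in $p$, and $C^{-1}|p|^r-C\leqslant H(x,p)\leqslant C|p|^r+C$.
\item[(H2)] $f:\T^d\times[0,\infty)\to\R$ is continuous and strictly increasing in $m$, $f(x,0)=0$, and $C^{-1}m^{q-1}-C\leqslant f(x,m)\leqslant Cm^{q-1}+C$.
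\item[(H3)] $r>d(q-1)$.
\end{itemize}
These are the hypotheses of \cite{CG}, together with the strict convexity of $H$ and the continuity of $f$ at $m=0$. The normalization $f(x,0)=0$ is achieved by changing $H$.

The \emph{data} are a continuous function $m_0>0$, of mass $\mu=\int m_0$, and a function $g\in C^1(\T^d)$. We will see that they determine $u^T(0,\cdot)\in C(\T^d)$.

The ergodic system
$$\lambda+H(x,D\phi)=f(x,\bar m),\qquad \operatorname{div}\big(\bar mD_pH(x,D\phi)\big)=0,\qquad \textstyle\int\bar m=\mu$$
determines $\lambda$ and $\bar m$. Here the first equation is an inequality $\leqslant$ where $\bar m=0$. For $W\in C(\T^d)$, we write $\Lambda(W)$ for the ergodic constant when $f$ is replaced by $f+W$. Thus $\lambda=\Lambda(0)$.

\begin{df}
Let $\S$ be the set of $\phi\in C(\T^d)\cap W^{1,r}(\T^d)$ such that $\lambda+H(x,D\phi)\leqslant f(x,\bar m)$ a.e. The \emph{Aubry set} $\A$ is the complement of the set of points near which some $\phi\in\S$ satisfies $\lambda+H(x,D\phi)\leqslant f(x,\bar m)-\delta$ a.e., for some $\delta>0$.
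\end{df}

We use the following version of the Mather disconnectedness condition of Fathi, Figalli and Rifford \cite{FFR}.
\begin{itemize}
\item[(MD)] For all $\phi,\phi'\in\S$, the set $(\phi-\phi')(\A)$ has zero Lebesgue measure.
\end{itemize}
It holds if $\bar m>0$ a.e.\ or if $d=1$ (Remark \ref{examples}), and for the smooth potentials of Theorem \ref{threshold}. In one statement we also use a condition satisfied by $f=m^\theta$ when $\theta\leqslant 1$:
\begin{itemize}
\item[(F)] $q\leqslant2$, and $f(x,m)-f(x,n)\geqslant C^{-1}(1+m)^{q-2}(m-n)$ for $m\geqslant n\geqslant 0$.
\end{itemize}

\begin{Th}\label{main}
In each of the following cases, $u^T(0,\cdot)-\lambda T$ converges uniformly as $T\to+\infty$, for all data of mass $\mu$.
\begin{enumerate}[\rm(i)]
\item Any two elements of $\S$ differ by a constant on $\A$. This holds in particular if $\bar m>0$ a.e.
\item Conditions {\rm(MD)} and {\rm(F)} hold, and $\mu$ lies outside a Lebesgue null set that depends only on $H$ and $f$.
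\end{enumerate}
\end{Th}

\begin{Th}\label{threshold}
Let $H=|p|^r/r-V(x)$ with $V\in C^\infty(\T^d)$, and let $f=m^\theta$, where $\theta>0$ and $r>\max\{1,d\theta\}$.
\begin{enumerate}[\rm(i)]
\item If $\theta\leqslant1$, or if $\lambda$ is a regular value of $V$, then $u^T(0,\cdot)-\lambda T$ converges uniformly for all data.
\item If $\theta>1$, there is $V\in C^\infty(\T^d)$ such that, for every $m_0$ of mass one, $u^T(0,\cdot)-\lambda T$ fails to converge for some smooth $g$.
\end{enumerate}
\end{Th}

Both theorems follow from the next expansion.

\begin{Th}\label{expansion}
Assume {\rm(MD)}. There are $u_*\in C(\T^d)$, independent of $g$, and $\psi\in\S-\S$ with the following property. For each $\eps>0$ there is $\chi\in\S-\S$, locally constant near $\A$, such that $\|\chi-\psi\|_\infty\leqslant\eps$ and
$$\limsup_{T\to+\infty}\big\|u^T(0,\cdot)-u_*-T\Lambda(\chi/T)\big\|_\infty\leqslant\eps .$$
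\end{Th}

We do not know whether (MD) can be dropped from Theorem \ref{main}(ii). Hypothesis (H3) provides bounds and equicontinuity for value functions. As in \cite{CG}, it excludes the case $r=2$, $f=m$ when $d\geqslant2$.

\section{Generalities on equilibria}\label{general}

Let $L(x,v)=\max_p\big(-p\cdot v-H(x,p)\big)$. Let $\sigma(x,\cdot)$ be the inverse of $f(x,\cdot)$, extended by $0$ to negative numbers. We set $F(x,m)=\int_0^mf(x,s)\,ds$ and $F^*(x,a)=\int_0^a\sigma(x,s)\,ds$. We often omit the variable $x$.

\begin{df}
Let $I$ be a time interval and $\alpha\in L^{q'}_{\rm loc}(I\times\T^d)$.
\begin{itemize}
\item $\Sub(\alpha)$ is the set of continuous functions $u$ such that $Du\in L^r_{\rm loc}$ and $-\partial_tu+H(x,Du)\leqslant\alpha$ in distributions. This is a local notion.
\item A \emph{flow} is a pair $(m,v)$ with $0\leqslant m\in L^q_{\rm loc}$, $m|v|^{r'}\in L^1_{\rm loc}$ and $\partial_tm+\operatorname{div}(mv)=0$. We identify $t\mapsto m(t)$ with its weakly continuous representative, whose mass is constant.
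\end{itemize}
\end{df}

We rely on three known estimates.

\begin{prop}\label{known}
Let $u\in\Sub(\alpha)$ on $[s,t]\times\T^d$.
\begin{enumerate}[\rm(i)]
\item {\rm(\cite[Lemma 2.7]{CG})} For every flow $(m,v)$,
\begin{equation}\label{dual}
\int u(s)m(s)-\int u(t)m(t)\leqslant\int_s^t\!\!\int m\big(L(x,v)+\alpha\big).
\end{equation}
\item {\rm(\cite[Lemma 2.10]{CG} and its proof)} There are $C,\nu>0$ such that, if $0<t-s\leqslant1$,
$$u(s,x)\leqslant u(t,y)+C|x-y|^{r'}(t-s)^{1-r'}+C(t-s)^\nu\big(1+\|\alpha\|_{L^{q'}((s,t)\times\T^d)}\big).$$
\item {\rm(\cite{CS}, see also \cite{CPT})} Suppose that $\alpha$ is continuous and nonnegative and that $u$ is a viscosity solution of $-\partial_tu+H(x,Du)=\alpha$. Then $u$ satisfies interior H\"older estimates that depend only on the structural constants, $t-s$, $\|u\|_\infty$ and $\|\alpha\|_{L^{q'}}$.
\end{enumerate}
\end{prop}

In \cite{CG}, (i) is stated for almost all times, and it extends to all times because $u$ is continuous. Estimate (ii) is stated for smooth functions, and it extends by mollifying the inequality $-\partial_tu+C^{-1}|Du|^r\leqslant\alpha+C$.

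\begin{df}
An \emph{equilibrium} on $[s,t]$ is a pair $(u,m)$ such that $u\in\Sub(f(m))$ and equality holds in \eqref{dual} for some flow $(m,v)$.
\end{df}

Equality then holds on every subinterval. Equilibria are the weak solutions of \cite{C15,CG} whose value function is continuous.

\begin{lemma}\label{calculus}
The following properties hold.
\begin{enumerate}[\rm(i)]
\item If $u_n\in\Sub(\alpha_n)$, $u_n\to u$ locally uniformly and $\alpha_n\rightharpoonup\alpha$ in $L^{q'}_{\rm loc}$, then $u\in\Sub(\alpha)$.
\item If $u\in\Sub(\alpha)$, $w\in\Sub(\beta)$ and $\zeta\in C^1(\R)$ satisfies $0\leqslant\zeta'\leqslant1$, then
$$u+\zeta(w-u)\in\Sub\big(\alpha+\zeta'(w-u)(\beta-\alpha)\big).$$
\item The infimum and the supremum of a bounded equicontinuous family in $\Sub(\alpha)$ belong to $\Sub(\alpha)$.
\item If $m\in L^q$ and $\int(m_n-m)\big(f(m_n)-f(m)\big)\to0$, on $\T^d$ or on a bounded cylinder, then $m_n\to m$ in $L^q$ and $f(m_n)\to f(m)$ in $L^{q'}$.
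\end{enumerate}
\end{lemma}

\begin{proof}
For (i), integrating the inequality bounds $Du_n$ in $L^r_{\rm loc}$, and convexity of $H$ allows us to pass to the limit. For (ii), the time derivatives of $u$ and $w$ are measures. We apply the chain rule for continuous $BV$ functions and use convexity again. Letting $\zeta$ tend to $z_+$ or to $\min(z,0)$ gives (iii) for two functions, and the general case follows from (i).

For (iv), call $e_n$ the integrand. Along subsequences $e_n\to0$ a.e., hence $m_n\to m$ a.e. By (H2),
\begin{equation}\label{coer}
m_n^q+f(m_n)^{q'}\leqslant C(1+m^q+e_n),
\end{equation}
and dominated convergence applies.
\end{proof}

Let $(u,m)$ be an equilibrium on $[s,t]$, let $w\in\Sub(\beta)$, and put $\xi=w-u$. We apply \eqref{dual} to $u+\zeta(\xi)$ and subtract the equality satisfied by $u$. For every $\zeta$ as in Lemma \ref{calculus}(ii), we get
\begin{equation}\label{kato}
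\int\zeta\big(\xi(s)\big)m(s)-\int\zeta\big(\xi(t)\big)m(t)\leqslant\int_s^t\!\!\int m\,\zeta'(\xi)\big(\beta-f(m)\big).
\end{equation}
If $(w,n)$ is also an equilibrium, we take $\zeta(z)=z$, exchange the roles and add. This gives the inequality of Lasry and Lions,
\begin{equation}\label{LL}
\int_s^t\!\!\int(m-n)\big(f(m)-f(n)\big)\leqslant\int\xi(t)(m-n)(t)-\int\xi(s)(m-n)(s).
\end{equation}

\begin{prop}[Comparison]\label{comp}
Let $(u,m)$ and $(w,n)$ be equilibria on $[s,t]$ with the same mass $\mu>0$. Then
$$\min_{\T^d}\,(w-u)(s)\leqslant\max_{\T^d}\,(w-u)(t).$$
\end{prop}

\begin{proof}
Otherwise we can choose $\zeta$ equal to $0$ on the range of $\xi(t)$ and to some $k>0$ on the range of $\xi(s)$. We use \eqref{kato}, and then \eqref{kato} with the roles exchanged and the function $z\mapsto-\zeta(-z)$. This gives
$$k\mu\leqslant\iint m\,\zeta'(\xi)\big(f(n)-f(m)\big),\qquad -k\mu\leqslant\iint n\,\zeta'(\xi)\big(f(m)-f(n)\big).$$
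Adding the two inequalities shows that $m=n$ a.e.\ where $\zeta'(\xi)>0$. The first one then reads $k\mu\leqslant0$, a contradiction.
\end{proof}

The next result is proved by the construction of \cite{C15}. We give the proof in order to keep track of the modulus of continuity.

\begin{prop}\label{existence}
For $T\geqslant2$ there is an equilibrium $(u^T,m^T)$ on $[0,T]$ with $m^T(0)=m_0$ and $u^T(T)=g$, which has the following properties.
\begin{enumerate}[\rm(i)]
\item $u^T(s,\cdot)\geqslant\min u^T(t,\cdot)-C(t-s)$ for $s\leqslant t$, with $C$ independent of $T$.
\item The modulus of continuity of $u^T$ depends only on $H,f,g$ and on bounds for $\|u^T\|_\infty$ and $\sup_t\|f(m^T)\|_{L^{q'}((t,t+1)\times\T^d)}$.
\end{enumerate}
All equilibria with these data have the same density and the same value function at $t=0$.
\end{prop}

\begin{proof}
By \cite[Theorem 2.3]{CG}, the infimum of
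$$\iint F^*\big(-\partial_t\varphi+H(x,D\varphi)\big)-\int\varphi(0)m_0$$
over $\varphi\in C^1$ with $\varphi(T)=g$ equals $-B$, where
$$B=\iint\big(mL(x,v)+F(m)\big)+\int g\,m(T)$$
for some flow $(m,v)$ starting from $m_0$. Take a minimizing sequence $\varphi_n$, and Lipschitz functions $\alpha_n$ with $0\leqslant\alpha_n-(-\partial_t\varphi_n+H(x,D\varphi_n))_+\leqslant1/n$. Proposition \ref{known}(ii) gives $\varphi_n(0)\leqslant C_T(1+\|\alpha_n\|_{q'})$, so $\alpha_n$ is bounded in $L^{q'}$.

Extend $\alpha_n$ evenly to $t\in[-1,0]$. Let $u_n$ be the Lipschitz viscosity solution of $-\partial_tu_n+H(x,Du_n)=\alpha_n$ with $u_n(T)=g$. By the usual comparison principle, $u_n\geqslant\varphi_n$, $u_n\geqslant g-C(T-t)$, and $u_n$ satisfies (i). Together with Proposition \ref{known}(ii) and (iii), this shows that the $u_n$ are bounded and equicontinuous on $[0,T]\times\T^d$.

Along a subsequence, $u_n\to u\in\Sub(\alpha)$ with $\alpha_n\rightharpoonup\alpha\geqslant0$. Using \eqref{dual}, we obtain
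$$\iint F^*(\alpha)\leqslant\limsup_n\iint F^*(\alpha_n)\leqslant\int u(0)m_0-B\leqslant\iint\big(\alpha m-F(m)\big)\leqslant\iint F^*(\alpha).$$
Hence $\alpha=f(m)$, $(u,m)$ is an equilibrium, and $\iint F^*(\alpha_n)\to\iint F^*(\alpha)$. By lower semicontinuity on complementary sets, this convergence also holds on each time window. The local estimates on $u_n$ therefore give (ii).

Finally, \eqref{LL} shows that the density is unique. Inequality \eqref{kato}, used in both directions, then gives $\int\zeta(\xi(0))m_0=\zeta(0)\mu$ for all $\zeta$, where $\xi$ is the difference of two value functions. So $\xi(0)=0$.
\end{proof}

\section{Weak KAM theory for the stationary game}\label{stationary}

\subsection{Stationary equilibria}
Let $W\in C(\T^d)$. A \emph{stationary equilibrium with potential $W$} consists of a function $\phi\in C\cap W^{1,r}$ and a time independent flow $(\rho,v)$, of any mass, such that
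$$H(x,D\phi)\leqslant f(\rho)+W\ \text{ a.e.},\qquad\int\rho\big(L(x,v)+f(\rho)+W\big)=0 .$$
To obtain one, minimize $\int F^*(H(x,D\phi)-W)$ over $W^{1,rq'}(\T^d)$. This space embeds compactly in $C(\T^d)$ by (H3). Then put $\rho=\sigma(H(x,D\phi)-W)$ and $v=-D_pH(x,D\phi)$. The Euler--Lagrange equation says that
\begin{equation}\label{EL}
\int\rho\,D_pH(x,D\phi)\cdot Dw=0\qquad\text{for all }w\in W^{1,rq'},
\end{equation}
and the choice $w=\phi$ gives the required identity.

Let $(\rho,v)$ belong to a stationary equilibrium, and let $\phi$ be any function with $H(x,D\phi)\leqslant f(\rho)+W$. Applying \eqref{dual} with $\alpha=H(x,D\phi)$, we find that
\begin{equation}\label{tight}
H(x,D\phi)=f(\rho)+W\qquad\text{a.e.\ on }\{\rho>0\}.
\end{equation}
For two stationary equilibria, \eqref{dual} gives
\begin{equation}\label{half}
\int\rho\big(f(\rho')+W'-f(\rho)-W\big)\geqslant0 .
\end{equation}
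Adding the symmetric inequality, we get
\begin{equation}\label{mono}
\int(\rho-\rho')\big(f(\rho)-f(\rho')\big)\leqslant-\int(\rho-\rho')(W-W').
\end{equation}
Hence the density $\rho=\rho_W$ is unique. By \eqref{coer} and Lemma \ref{calculus}(iv), the map $W\mapsto\rho_W\in L^q$ is continuous.

Put $M(W)=\int\rho_W$. By \eqref{mono}, the function $c\mapsto M(W-c)$ is nondecreasing. It is strictly increasing where it is positive. Indeed, equal masses force equal densities by \eqref{mono}, and then equal constants by \eqref{half}. It vanishes for very negative $c$ and tends to $+\infty$ with $c$. So the equation
$$M\big(W-\Lambda(W)\big)=\mu$$
defines the ergodic constant $\Lambda(W)$, and $\Lambda$ is continuous.

\emph{From now on we replace $H$ by $H+\lambda$ and $u^T$ by $u^T-\lambda(T-t)$, so that $\lambda=0$.} We write $\bar\alpha=f(\bar m)$.

By \eqref{tight}, $\supp\bar m\subset\A$. Hence $\bar\alpha=0$ off $\A$, and the elements of $\S$ have bounded gradient there. Taking a countable convex combination, as in \cite{FS}, we find $\phi_*\in\S$ that is \emph{strict off $\A$}: on each compact set disjoint from $\A$, one has $H(x,D\phi_*)\leqslant-\delta$ a.e.\ for some $\delta>0$.

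\begin{oss}\label{examples}
Apply \eqref{tight} to two elements of $\S$ and to their average. By strict convexity, their gradients agree a.e.\ on $\{\bar m>0\}$. So if $\bar m>0$ a.e., they differ by a constant and (MD) holds.

Condition (MD) also holds when $d=1$. Indeed, suppose that two elements of $\S$ do not differ by a constant. Then $\bar m$ vanishes on a set of positive measure, so the flux, which is constant, is zero. It follows that $\bar\alpha=h_+$, where $h=\min_pH$. Thus $\S=\{\phi:\ p_-\leqslant\phi'\leqslant p_+\}$ for continuous functions $p_\pm$ with $\int p_-<0<\int p_+$. The convex combination of $p_\pm$ with zero mean is the derivative of an element of $\S$ that is strict on $\{h<0\}$. So $\A\subset\{p_-=p_+\}$. A Lipschitz function whose derivative vanishes a.e.\ on $\A$ maps $\A$ to a null set.
\end{oss}

\emph{We assume {\rm(MD)} until the end of Section \ref{proof}.}

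\subsection{Small potentials}

\begin{lemma}\label{local}
Let $O\supset\A$ be open and let $\eps>0$. If $\|W\|_\infty$ is small enough, there is $\phi_W$ such that $H(x,D\phi_W)\leqslant f(\rho_W)+W$ and $|\phi_W-\phi_*|\leqslant\eps$. Moreover, $\phi_W-\phi_*$ and $\rho_W$ have compact support in $O$.
\end{lemma}

\begin{proof}
It suffices to treat a subsequence of any sequence $W_n\to0$. Let $\phi_n$ be the functions with zero mean in stationary equilibria with potentials $W_n$. They are bounded in $W^{1,rq'}$, so we may assume that they converge uniformly to some $\phi\in\S$.

Take a smooth $\eta:\T^d\to[0,1]$, supported in $O$ and equal to $1$ on an open set $O'\supset\A$. After decreasing $\eps$, the functions $\phi_*\pm\eps\eta$ satisfy $H\leqslant-\delta<0$ off $O'$. By (MD), there is $\zeta\in C^1$ with $0\leqslant\zeta'\leqslant1$, $|\zeta|<\eps$ and $\zeta'=1$ near $(\phi-\phi_*)(\A)$.

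For large $n$, we have $\zeta'(\phi_n-\phi_*)=1$ on a fixed neighborhood of $\A$, and $H(x,D\phi_*)\leqslant W_n$ outside it. By convexity, $\phi_*+\zeta(\phi_n-\phi_*)$ satisfies $H\leqslant f(\rho_{W_n})+W_n$. Let $\phi_{W_n}$ be its truncation between $\phi_*-\eps\eta$ and $\phi_*+\eps\eta$. The truncation acts only off $O'$, so the inequality is preserved for large $n$. Off $\supp\eta$ we have $H(x,D\phi_{W_n})<W_n$, and \eqref{tight} gives $\rho_{W_n}=0$ there.
\end{proof}

\begin{lemma}\label{split}
Let $O_1,\dots,O_l$ be disjoint open sets that cover $\A$. If $\|W\|_\infty$ is small and $W$ equals a constant $k_i$ on each $O_i$, then $\rho_W=\sum_i\mathbf 1_{O_i}\rho_{k_i}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{local} to $O=\bigcup_iO_i$ and a small constant $k$. The restriction of the stationary flow $(\rho_k,v_k)$ to each $O_i$ is a flow. By \eqref{dual}, the numbers $\int_{O_i}\rho_k(L(x,v_k)+f(\rho_k)+k)$ are nonnegative. Their sum is zero, so they all vanish. Now take $(\phi_{k_i},\rho_{k_i},v_{k_i})$ on $O_i$ and $(\phi_*,0,0)$ off $O$. This is a stationary equilibrium with potential $W$.
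\end{proof}

\subsection{Recurrent subsolutions}
We call a bounded, uniformly continuous function $U$ on $\R\times\T^d$ \emph{recurrent} if $U(s_n+\cdot)\to U$ locally uniformly for some sequence $s_n\to-\infty$.

Let $u$ be bounded and uniformly continuous on a half cylinder, possibly vector valued. The limits of its time translates at infinity form a compact invariant set. This set contains a minimal set, whose elements are recurrent. We call them \emph{recurrent limits} of $u$.

We also need two classical results. Let $G$ be a continuous, coercive, strictly convex Hamiltonian on $\T^d$ with critical value $0$.
\begin{itemize}
\item A point lies outside the Aubry set of $G$ if and only if some Lipschitz subsolution of $G(x,Dw)\leqslant0$ is strict near it \cite{FS}.
\item Every viscosity solution of $\partial_sw+G(x,Dw)=0$ converges as $s\to+\infty$, and its limit is at most $w(0,\cdot)$ on the Aubry set of $G$. This follows from the convergence theorem and the Lax type formula of \cite{DS}.
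\end{itemize}

\begin{prop}\label{rigid}
Let $U\in\Sub(\bar\alpha)$ be recurrent. Then $\inf_tU(t,\cdot)$ and $\sup_tU(t,\cdot)$ belong to $\S$ and coincide on $\A$.
\end{prop}

\begin{proof}
Both functions belong to $\S$, by Lemma \ref{calculus}(iii) applied to the translates of $U$. We must show that $U(\cdot,x)$ is constant for $x\in\A$. Mollification in time preserves the hypotheses, so we may assume that $\partial_tU$ is bounded and continuous. Then $U(t)\in W^{1,rq'}$ for a.e.\ $t$.

\textbf{On the support of $\bar m$.} Let $\phi$ be the minimizer in \eqref{EL} for $W=0$. Then
$$\int\bar m\,\partial_tU\geqslant\int\bar m\big[H(x,DU)-H(x,D\phi)-D_pH(x,D\phi)\cdot(DU-D\phi)\big]\geqslant0 .$$
So $t\mapsto\int\bar mU(t)$ is nondecreasing, and by recurrence it is constant. Strict convexity gives $DU=D\phi$ a.e.\ on $\{\bar m>0\}$, whence $\partial_tU\geqslant0$ there. Since $\int\bar m\,\partial_tU=0$, we conclude that $\partial_tU=0$ on $\R\times\supp\bar m$.

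\textbf{On the rest of $\A$.} The function $\xi=\sup_tU-\inf_tU$ vanishes on $\supp\bar m$. Suppose that $\xi(x_0)>0$ for some $x_0\in\A$. By (MD) there is $l\in(0,\xi(x_0))$ outside $\xi(\A)$. Put $O=\{\xi>l\}$. Then $\A\cap O$ is compact and $\overline O$ does not meet $\supp\bar m$.

Let $\eta$ be smooth, equal to $1$ near $\overline O$ and to $0$ near $\supp\bar m$. The functions $\eta U$ and $\eta\phi_*$ are Lipschitz. Choose a continuous $k\geqslant0$ that vanishes on $\overline O$ and is large outside the interior of $\{\eta=1\}$. Then $G=H-k$ satisfies
$$-\partial_t(\eta U)+G\big(x,D(\eta U)\big)\leqslant0,\qquad G\big(x,D(\eta\phi_*)\big)\leqslant0 .$$

No Lipschitz subsolution $w$ of $G\leqslant0$ is strict near $x_0$. Indeed, let $\eta_1$ be a cutoff supported in $O$ and equal to $1$ near $\A\cap O$. If $w$ were strict near $x_0$, then for small $\eps$ the function $\phi_*+\eps\eta_1(w-\phi_*)$ would belong to $\S$ and be strict near $x_0$. This follows from convexity near $\A\cap O$, and from the strictness of $\phi_*$ on the rest of $\supp\eta_1$. It contradicts $x_0\in\A$.

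Hence $G$ has critical value $0$, and $x_0$ lies in its Aubry set. Fix $t$, and compare the subsolution $(s,x)\mapsto\eta(x)U(t-s,x)$ with the solution of $\partial_sw+G=0$ that has the same initial value. We obtain $\limsup_{s\to-\infty}U(s,x_0)\leqslant U(t,x_0)$. By recurrence, $U(t',x_0)\leqslant U(t,x_0)$ for all $t$ and $t'$. So $\xi(x_0)=0$, a contradiction.
\end{proof}

\section{The finite horizon game}\label{layers}

We fix $m_0$ and let $g$ range in a finite set $\mathcal G\subset C^1(\T^d)$. We put $\alpha^T=f(m^T)$ and $c_T=\mu^{-1}\int u^T(0)m_0$.

\begin{lemma}\label{bounds}
The functions $u^T$ are equibounded and equicontinuous, and
\begin{equation}\label{energy}
\int_0^T\!\!\int(m^T-\bar m)(\alpha^T-\bar\alpha)\leqslant C .
\end{equation}
\end{lemma}

\begin{proof}
Put $N=1+\|u^T\|_\infty$. The pair $(\phi_*,\bar m)$ is an equilibrium. By \eqref{LL}, the left hand side of \eqref{energy} is at most $CN$. By \eqref{coer}, the $L^{q'}$ norm of $\alpha^T$ on unit time windows is then at most $CN^{1/q'}$.

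Proposition \ref{comp} on $[t,T]$ gives $\min u^T(t)\leqslant C$ and $\max u^T(t)\geqslant-C$. Proposition \ref{known}(ii) gives
$$\max u^T(t)\leqslant\min u^T(t+1)+CN^{1/q'}\qquad\text{for }t\leqslant T-1,$$
and $u^T\leqslant g+CN^{1/q'}$ on $[T-1,T]$. So $u^T\leqslant CN^{1/q'}$ everywhere, and $u^T\geqslant-CN^{1/q'}$ for $t\geqslant1$. Proposition \ref{existence}(i) extends the lower bound to $t\leqslant1$. Thus $N\leqslant CN^{1/q'}$, and $N$ is bounded. Equicontinuity follows from Proposition \ref{existence}(ii).
\end{proof}

An \emph{initial layer} is a locally uniform limit on $[0,+\infty)\times\T^d$ of a sequence $u^{T_n}-c_{T_n}$, with $T_n\to+\infty$ and any $g\in\mathcal G$. For fixed $g$, a \emph{terminal layer} is a locally uniform limit of $u^{T_n}(T_n+\cdot)$ on $(-\infty,0]\times\T^d$.

\begin{prop}\label{unique}
As $T\to+\infty$, the densities $m^T$ and $m^T(T+\cdot)$ converge in $L^1_{\rm loc}$ to limits $m^-$ and $m^+$, and $m^-$ does not depend on $g$. Moreover:
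\begin{enumerate}[\rm(i)]
\item Initial layers belong to $\Sub(f(m^-))$. They all coincide on $\{t=0\}\cup\supp m^-$.
\item Terminal layers belong to $\Sub(f(m^+))$. They all coincide on $\{t=0\}\cup\supp m^+$. If $g\in\S$, they equal $g$ on $(-\infty,0]\times\supp\bar m$.
\item Recurrent limits of bounded, uniformly continuous elements of $\Sub(f(m^\pm))$ belong to $\Sub(\bar\alpha)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{The densities converge.} Let $T,T'\geqslant2R$, with possibly different terminal costs. By \eqref{energy}, there is $t\in[R,2R]$ at which the space integrals in \eqref{energy} for $T$ and $T'$ are both at most $C/R$. By Lemma \ref{calculus}(iv), $\|m^T(t)-m^{T'}(t)\|_1\leqslant\omega(R)$, where $\omega(R)\to0$ as $R\to+\infty$. Then \eqref{LL} on $[0,t]$ gives
$$\int_0^R\!\!\int(m^T-m^{T'})(\alpha^T-\alpha^{T'})\leqslant C\omega(R).$$
The densities are locally bounded in $L^q$, so they are locally Cauchy in measure. Hence $m^T\to m^-$ in $L^1_{\rm loc}$, and $\alpha^T\to\alpha^-:=f(m^-)$ locally in measure and weakly in $L^{q'}_{\rm loc}$. In particular, initial layers belong to $\Sub(\alpha^-)$.

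By Fatou's lemma, \eqref{energy} holds for $m^-$ on $(0,+\infty)$. By Lemma \ref{calculus}(iv), the translates of $m^-$ and $\alpha^-$ converge at infinity to $\bar m$ and $\bar\alpha$. This gives (iii) for $m^-$.

\textbf{A conservation law.} Let $u=\lim(u^{T_n}-c_{T_n})$ and $w$ be initial layers, and put $\xi=w-u$. Apply \eqref{kato} on $[0,t]$ to the equilibrium $(u^{T_n}-c_{T_n},m^{T_n})$ and to $w$. The right hand side is at most $\iint m^{T_n}(\alpha^--\alpha^{T_n})_+$. It tends to $0$, because $(\alpha^--\alpha^{T_n})_+\leqslant\alpha^-$ tends to $0$ in $L^{q'}$. So, for a.e.\ $t$ and all $\zeta$,
$$\int\zeta\big(\xi(0)\big)m_0\leqslant\int\zeta\big(\xi(t)\big)m^-(t).$$
Exchanging $u$ and $w$ gives the opposite inequality. Therefore, for a.e.\ $t$, the image of $m^-(t)$ under $\xi(t)$ equals the image $\pi$ of $m_0$ under $\xi(0)$.

\textbf{Proof of (i).} Since $m_0>0$, the support of $\pi$ is the interval $\xi(0,\T^d)$. Let $(U,U')$ be a recurrent limit of $(u,w)$. Then $\pi$ is also the image of $\bar m$ under $(U'-U)(t)$. By Proposition \ref{rigid}, this function agrees on $\A$ with an element of $\S-\S$. By (MD), the support of $\pi$ is a null set, hence a single point. This point is $0$ because $\int\xi(0)m_0=0$. So $\xi$ vanishes at $t=0$ and on $\supp m^-$.

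\textbf{The terminal side.} The first two steps apply on intervals that end at the final time, because the difference of the value functions vanishes there. They give $m^+$, (iii) for $m^+$, and $\pi=\mu\delta_0$. If $g\in\S$, we may also take the equilibrium $(g,\bar m)$ as one of the two equilibria being compared. This proves (ii).
\end{proof}

Let $u^-$ be the infimum of the initial layers, let $u^+$ be the supremum of the terminal layers, and put $u_*=u^-(0)$. Then $u^\pm\in\Sub(f(m^\pm))$ and
\begin{equation}\label{shape}
u^T(0,\cdot)-c_T\to u_*\quad\text{uniformly}.
\end{equation}
Since $\mathcal G$ is arbitrary, $u_*$ does not depend on $g$. We do not claim that the layers are unique in the vacuum. Instead we modify $u^T$ there.

\begin{lemma}\label{modify}
Let $t_1,t_2,\eps>0$. For large $T$ there is an equilibrium $(\tilde u,m^T)$ on $[0,T]$ such that
$$\|\tilde u(t_1)-c_T-u^-(t_1)\|_\infty\leqslant\eps,\qquad\|\tilde u(T-t_2)-u^+(-t_2)\|_\infty\leqslant\eps .$$
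\end{lemma}

\begin{proof}
On $[0,t_1+1]$ put $z=u^-+c_T+\eps+N(t-t_1)_+$, with $N$ so large that $z>u^T$ at time $t_1+1$. Then $z\in\Sub(f(m^-))$. By compactness and Proposition \ref{unique}(i), for large $T$ we have $u^T-c_T\geqslant u^--\eps$ on this interval, and $u^T<z$ on $\{t=0\}\cup\supp m^-$.

Set $\tilde u=\min(u^T,z)$ on $[0,t_1+1]$. Near $\supp m^-$ it equals $u^T$. Off $\supp m^-$ we have $z\in\Sub(0)\subset\Sub(\alpha^T)$. Hence $\tilde u\in\Sub(\alpha^T)$.

In the same way, on $[T-t_2-1,T]$ set
$$\tilde u=\max\big(u^T,\ u^+(\cdot-T)-\eps-N(T-t_2-t)_+\big),$$
and set $\tilde u=u^T$ elsewhere. Then $\tilde u\in\Sub(\alpha^T)$ has the same values as $u^T$ at times $0$ and $T$. So equality holds for it in \eqref{dual}.
\end{proof}

\section{The convergence result}\label{proof}

\subsection{Proof of Theorem \ref{expansion}}
By \eqref{shape}, it remains to estimate $c_T$. Let $U^\pm$ be recurrent limits of $u^\pm$, and put
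$$a_1=\inf_tU^-,\quad a_2=\sup_tU^-,\quad b_1=\inf_tU^+,\quad b_2=\sup_tU^+,\qquad\psi=b_1-a_1 .$$
By Proposition \ref{rigid}, the functions $a_i$ and $b_j$ belong to $\S$, and on $\A$ we have $a_1=a_2$ and $b_1=b_2$. Fix $\eps>0$, and choose $t_1,t_2>0$ such that
$$a_1-\eps\leqslant u^-(t_1)\leqslant a_2+\eps,\qquad b_1-\eps\leqslant u^+(-t_2)\leqslant b_2+\eps .$$

\textbf{Flattening near the Aubry set.} Let $K$ be the union of the sets $(\phi-\phi_*)(\A)$ for $\phi\in\{a_1,a_2,b_1,b_2\}$. It is compact and null by (MD). So there are $\delta>0$ and $\zeta\in C^1$ such that $0\leqslant\zeta'\leqslant1-\delta$, $\zeta'=0$ near $K$, and $|\zeta(z)-z|\leqslant\eps$ on the ranges of the four functions $\phi-\phi_*$. Put $\tilde\phi=\phi_*+\zeta(\phi-\phi_*)$ for each of them.

Each $\tilde\phi$ belongs to $\S$, is within $\eps$ of $\phi$, and is strict off $\A$. On some open set $O\supset\A$, the functions $\tilde\phi-\phi_*$ are locally constant, $\tilde a_1=\tilde a_2$ and $\tilde b_1=\tilde b_2$. Let $\chi=\tilde b_1-\tilde a_1$, so that $\|\chi-\psi\|_\infty\leqslant2\eps$.

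\textbf{Explicit equilibria.} Put $\Lambda_T=\Lambda(\chi/T)$ and $W_T=\chi/T-\Lambda_T$. Then $\Lambda_T\to0$, and $\rho_{W_T}$ has mass $\mu$. For large $T$, let $\phi_{W_T}$ be given by Lemma \ref{local}. For $i,j\in\{1,2\}$, define on $[0,T]$
$$w_{ij}(t)=\phi_{W_T}-\phi_*+\Big(1-\frac tT\Big)\tilde a_i+\frac tT\,\tilde b_j+(T-t)\Lambda_T .$$
We claim that $(w_{ij},\rho_{W_T})$ is an equilibrium for large $T$.

In $O$ we have $Dw_{ij}=D\phi_{W_T}$ and $\partial_tw_{ij}=W_T$. Hence $-\partial_tw_{ij}+H(x,Dw_{ij})\leqslant f(\rho_{W_T})$ there. Off $O$, the gradient $Dw_{ij}$ is a convex combination of $D\tilde a_i$ and $D\tilde b_j$. So $H(x,Dw_{ij})$ is at most a negative constant independent of $T$, while $\partial_tw_{ij}\to0$ uniformly. Therefore $w_{ij}\in\Sub(f(\rho_{W_T}))$. Since $\rho=\rho_{W_T}$ is supported in $O$,
$$\int\big(w_{ij}(0)-w_{ij}(T)\big)\rho=-T\int W_T\,\rho=T\int\rho\big(L(x,v)+f(\rho)\big),$$
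where $v$ is the velocity of the stationary equilibrium. This proves the claim.

\textbf{Comparison.} Let $\tilde u$ be given by Lemma \ref{modify}. For large $T$, the function $w_{ij}(t_1)$ is within $3\eps$ of $a_i+T\Lambda_T$, and $w_{ij}(T-t_2)$ is within $3\eps$ of $b_j$. Hence
\begin{align*}
(\tilde u-w_{12})(t_1)&\geqslant c_T-T\Lambda_T-5\eps,&(\tilde u-w_{12})(T-t_2)&\leqslant5\eps,\\
(w_{21}-\tilde u)(t_1)&\geqslant T\Lambda_T-c_T-5\eps,&(w_{21}-\tilde u)(T-t_2)&\leqslant5\eps .
\end{align*}
Proposition \ref{comp} on $[t_1,T-t_2]$ gives $|c_T-T\Lambda_T|\leqslant10\eps$. Replacing $\eps$ by $\eps/10$ ends the proof.\qed

\subsection{Proof of Theorem \ref{main}}
Condition (MD) holds in both cases. By Theorem \ref{expansion} and the Cauchy criterion, it suffices to show that $T\Lambda(\chi/T)$ converges whenever $\chi\in\S-\S$ is locally constant near $\A$. Cover $\A$ by finitely many disjoint open sets $O_i$ on which $\chi$ equals a constant $\chi_i$.

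In case (i), one set $O_1$ is enough. Lemma \ref{split} gives $\rho_{(\chi-\chi_1)/T}=\bar m$, so $T\Lambda(\chi/T)=\chi_1$ for large $T$.

In case (ii), let $k,k'$ be constants in a bounded set. H\"older's inequality, (F) and \eqref{mono} give
$$\|\rho_k-\rho_{k'}\|_q^2\leqslant C\int(1+\rho_k+\rho_{k'})^{q-2}|\rho_k-\rho_{k'}|^2\leqslant C|k-k'|\,\|\rho_k-\rho_{k'}\|_q .$$
So $k\mapsto\rho_k$ is a locally Lipschitz map into the reflexive space $L^q$, and it is differentiable almost everywhere. Let $E$ be the set of $k$ at which it is not differentiable or $M'(k)=0$. Since $M$ is locally Lipschitz on constants, $M(E)$ is a null set. It does not change when a constant is added to $H$, so it depends only on the original $H$ and $f$.

Let $\mu\notin M(E)$. Then $n=-\partial_k\rho_k|_{k=0}$ exists and $\int n>0$. By Lemma \ref{local}, $n$ vanishes off $\bigcup_iO_i$. For every $c\in\R$, Lemma \ref{split} gives
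$$M\Big(\frac{\chi-c}T\Big)=\mu+\frac1T\int(c-\chi)\,n+o\Big(\frac1T\Big).$$
The left hand side is nondecreasing in $c$. Hence $T\Lambda(\chi/T)\to\int\chi n\big/\int n$.\qed

\begin{oss}
The proof identifies the limit. It is $u_*+\psi|_\A$ in case (i), and $u_*+\int\psi n\big/\int n$ in case (ii). The weight is thus the derivative of the stationary density with respect to the total mass.
\end{oss}

\section{Power couplings}\label{power}

We now prove Theorem \ref{threshold}. After normalization, $H=|p|^r/r+h$ with $h=\lambda-V$, and $\sigma(a)=a_+^{1/\theta}$. Taking $\phi=0$ and $v=0$ shows that $\rho_W=\sigma(h-W)$. It follows that
$$\S=\big\{\phi:\ |D\phi|^r\leqslant r\,h_-\big\},\qquad\A=\{h\geqslant0\},$$
and that $\Lambda$ is $1$-Lipschitz for the sup norm.

The next lemma is a Sard type argument. Finer results of this kind, for Tonelli Hamiltonians, are in \cite{FFR}.

\begin{lemma}
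Condition {\rm(MD)} holds.
\end{lemma}

\begin{proof}
Let $\xi\in\S-\S$. It is locally constant on $\{h>0\}$, so it takes countably many values there. Its variation along any $C^1$ curve is at most $C\int|h|^{1/r}ds$.

We show by induction on $k$ that $\xi(N\cap\{h=0\})$ is null for every smooth submanifold $N$ of dimension $k$. This is clear for $k=0$. The zeros of finite order of $h|_N$ lie in countably many hypersurfaces of $N$, namely regular zero sets of partial derivatives of $h|_N$ in charts. The induction hypothesis applies to them. At the other zeros $x$, we have $|\xi(y)-\xi(x)|\leqslant C|y-x|^{k+1}$ for $y\in N$ near $x$, locally uniformly. Covering by small cubes shows that their image is null.
\end{proof}

Since $\Lambda$ is $1$-Lipschitz, Theorem \ref{expansion} takes the form
\begin{equation}\label{explicit}
u^T(0,\cdot)=u_*+\kappa_T+o(1),\qquad\text{where}\quad\int\sigma\Big(h+\frac{\kappa_T-\psi}T\Big)=\mu .
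\end{equation}
When $\theta>1$ we will use the elementary inequalities
\begin{equation}\label{sigma}
|\sigma(a+s)-\sigma(a)|\leqslant|s|\,|a|^{\frac1\theta-1}\quad(a\neq0),\qquad|\sigma(a+s)-\sigma(a)|\leqslant|s|^{1/\theta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{threshold}(i)]
If $\theta\leqslant1$, then $\sigma$ is locally Lipschitz. If $\theta>1$ and $0$ is a regular value of $h$, then $|h|^{1/\theta-1}$ is integrable and we use \eqref{sigma}. In both cases, dominated convergence gives, for every $c$,
$$T\Big[\int\sigma\Big(h+\frac{c-\psi}T\Big)-\mu\Big]\longrightarrow\frac1\theta\int_{\{h>0\}}h^{\frac1\theta-1}(c-\psi)+\mathbf 1_{\theta=1}\int_{\{h=0\}}(c-\psi)_+ .$$
The right hand side is continuous and strictly increasing in $c$, and it changes sign. By monotonicity, $\kappa_T$ converges to its zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}(ii)]
We build a potential with two wells that dominate \eqref{explicit} at alternating scales. Put $\ell_n=1/n!$ and $\eps_n=e^{-1/\ell_n^2}$. Let $I_1,I_2$ be disjoint closed arcs of the circle. We choose $h=h(x_1)$ positive in their interiors and negative outside them. Near each of the two endpoints of $I_i$, it has the following profile.
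\begin{itemize}
\item Outside $I_i$, at distance $y$ from the endpoint, $h=-e^{-1/y}$.
\item Inside $I_i$, as one approaches the endpoint, $h$ runs through the large integers $n\equiv i$ modulo $2$ in increasing order. It equals $\eps_n$ on an interval of length $\ell_n$. It then decreases to $\eps_{n+2}$ on an interval of length $\ell_{n+3}$, following a rescaled copy of a fixed smooth step.
\end{itemize}
Since $\eps_n/\ell_{n+3}^k\to0$ for every $k$, the function $h$ is smooth. We adjust it in the middle of the arcs so that $\int\sigma(h)=1$, and we take $V=-h$. Then $\lambda=0$ when $\mu=1$, and $\A=\supp\bar m=(I_1\cup I_2)\times\T^{d-1}$. The function $\psi$ equals a constant $\psi_i$ on $I_i\times\T^{d-1}$.

\textbf{Two cluster values.} Fix $c$, take $T=1/\eps_n$ with $n\equiv i$, and consider
$$J_n=\int\big[\sigma\big(h+\eps_n(c-\psi)\big)-\sigma(h)\big].$$
We split the integral into three parts.
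\begin{itemize}
\item By \eqref{sigma}, the set $\{|h|\geqslant\sqrt{\eps_n}\}$ contributes $O\big(\eps_n^{1/\theta}\eps_n^{(1-1/\theta)/2}\big)$, which is $o(\ell_n\eps_n^{1/\theta})$.
\item The two plateaus of height $\eps_n$ contribute $2\ell_n\eps_n^{1/\theta}\big[\sigma(1+c-\psi_i)-1\big]$.
\item Since $\eps_{n-1}>\sqrt{\eps_n}$, the rest of $\{|h|<\sqrt{\eps_n}\}$ has measure $O(\ell_{n+1})$. By \eqref{sigma}, it contributes $o(\ell_n\eps_n^{1/\theta})$.
\end{itemize}
So if $c\neq\psi_i$, then $J_n$ has the sign of $c-\psi_i$ for large $n\equiv i$. Hence $\kappa_{1/\eps_n}\to\psi_i$ along these $n$.

\textbf{Choice of $g$.} It remains to ensure that $\psi_1\neq\psi_2$. Let $g_1$ be a smooth function of $x_1$, equal to $0$ near $I_1$ and to a positive constant near $I_2$, and small enough to belong to $\S$. Take $\mathcal G=\{0,g_1\}$ in Section \ref{layers}. The function $a_1$ of Section \ref{proof} is the same for both terminal costs. By Proposition \ref{unique}(ii), $b_1=g$ on $\A$. So $\psi=g-a_1$ on $\A$, and $\psi_1\neq\psi_2$ for at least one $g\in\mathcal G$. For this $g$, \eqref{explicit} shows that $u^T(0,\cdot)$ has no limit.
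\end{proof}

\end{document}
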